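\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Group laws, short cycles and rank gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Nikolov's theorem that a finitely generated profinite group with positive rank gradient satisfies no nontrivial law. The same proof settles his conjecture for abstract residually finite groups, and a variation of it finds a nonabelian free subgroup in the profinite case.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finitely generated group which is either profinite, or abstract and residually finite, and $d(G)$ is the least size of a generating set. In the profinite case generation is meant topologically and subgroups of finite index are taken to be open. A \emph{chain} in $G$ is a descending sequence $(H_i)$ of normal subgroups of finite index with trivial intersection. Chains exist because $G$ has only finitely many subgroups of each finite index.

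For a subgroup $H$ of finite index put
\[ r(G,H)=\frac{d(H)-1}{|G:H|}. \]
By Schreier's inequality this number cannot increase when $H$ is made smaller. The \emph{rank gradient} of $G$ and its version along a chain are
\[ RG(G)=\inf_H r(G,H), \qquad RG(G,(H_i))=\lim_{i\to\infty} r(G,H_i)\ \geq\ RG(G). \]

Rank gradient was introduced by Lackenby \cite{La}. It is positive for nonabelian free groups and zero for infinite amenable groups \cite{AJN}, \cite{AN}. An abstract group with positive rank gradient can be a torsion group, as Osin \cite{O} and Schlage-Puchta \cite{SP} showed, and so need not have a nonabelian free subgroup. Nikolov established a weaker kind of freeness for profinite groups. Our main purpose is to give a short proof of his result.

\begin{thm}[Nikolov \cite{N}, Theorem 1] \label{main}
If a finitely generated profinite group $G$ has $RG(G)>0$, then no nontrivial word is a law in $G$.
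\end{thm}

The proof in \cite{N}, the only earlier one we know, detects $d(H)$ in a finite quotient by means of the crown-based powers of Dalla Volta and Lucchini \cite{DVL}. It then treats abelian and nonabelian chief factors separately, and both cases use estimates which depend on the classification of finite simple groups. Our proof counts edges in a Schreier graph and needs no finite group theory. For this reason it applies without change to abstract groups, and proves Conjecture 1 of \cite{N}.

\begin{thm} \label{discrete}
Let $G$ be an infinite, finitely generated, residually finite abstract group with a nontrivial law. Then $RG(G,(H_i))=0$ for every chain $(H_i)$. In particular $RG(G)=0$.
\end{thm}

Both theorems follow from an improvement of Schreier's inequality.

\begin{thm} \label{step}
Suppose that $d(G)\geq 2$ and that a reduced word $w(x,y)$ of length $m\geq 1$ is a law in $G$. Then there is a finite set $T\subseteq G\setminus\{1\}$ such that every normal subgroup $H$ of finite index with $H\cap T=\emptyset$ satisfies
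\[ r(G,H)\leq \Bigl(1-\frac1m\Bigr)(d(G)-1). \]
\end{thm}

The plan of gaining a fixed factor and then iterating is Nikolov's; his inequality \cite[Theorem 3]{N} has the factor $1-\frac1{2m}$, assumes $d(G)>6m$, and also covers coset identities. What is new here is the proof of the inequality. Its closest ancestor is the argument by which Strebel \cite{S} showed that a finitely generated residually finite group obeying Schreier's index formula is free: in a large enough finite quotient, a relation makes a Schreier generator redundant. Removing edges which lie on cycles is also a standard device in the theory of cost, see \cite{Le}, \cite{Ga}, \cite{E}. Our observation is that a law supplies $d(G)$ relations of length $m$, spread evenly over the generators. This lets us remove a proportion $1/m$ of all the edges, however large $d(G)$ may be.

With a little more work the method answers Question 2 of \cite{N}.

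\begin{thm} \label{free}
Every finitely generated profinite group with positive rank gradient has an abstract free subgroup of rank two.
\end{thm}

For pro-$p$ groups Nikolov \cite[Theorem 4]{N} obtains a free subgroup which is moreover dense, using Zelmanov's work on Lie algebras. Our argument does not give density.

\section{Proofs}

Our graphs are finite and may have loops and multiple edges. Each edge is oriented and labelled by an element of $G$. A path may cross an edge in either direction, and its \emph{value} is the product of the labels along it, a label being inverted when its edge is crossed backwards. A \emph{cycle} is a closed path of positive length which repeats no edge, and no vertex except at its two ends. A closed path of positive length without backtracking contains a cycle, as one sees by following it until a vertex is first repeated.

Let $X$ be a connected graph with $n$ vertices and $e$ edges. The values of the closed paths at a chosen base vertex form a group $L(X)$. This is an image of the fundamental group of $X$, so
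\begin{equation} \label{euler}
L(X) \text{ can be generated by } e-n+1 \text{ elements.}
\end{equation}

Let $g_1,\ldots,g_d$ generate $G$ and let $H$ be a subgroup of index $n$. The \emph{Schreier graph} $X$ of $H$ has the right cosets of $H$ as vertices, with base vertex $H$. For each vertex $v$ and each index $i$ it has an edge $(v,i)$ from $v$ to $vg_i$, labelled $g_i$. It is connected, has $nd$ edges, and $L(X)$ is the intersection of $H$ with the abstract group $\langle g_1,\ldots,g_d\rangle$. Thus $L(X)=H$ if $G$ is abstract, and $L(X)$ is dense in $H$ if $G$ is profinite.

\subsection{Proof of Theorems \ref{main} and \ref{discrete}}

Suppose that $G$ has a nontrivial law. The elements $y^{-i}xy^i$ freely generate a subgroup of the free group on $x,y$, so by substituting them for the variables we get a nontrivial law $w(x,y)$, say of reduced length $m$.

Let $(H_i)$ be a chain and suppose that $\rho=RG(G,(H_i))$ is positive. Then $d(H_i)\geq 2$ for each $i$, and Theorem \ref{step} applies to $H_i$. For large $j$ the group $H_j$ misses the resulting finite set $T$, and therefore
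\[ \rho\leq r(G,H_j)=\frac{r(H_i,H_j)}{|G:H_i|}\leq\Bigl(1-\frac1m\Bigr)r(G,H_i). \]
Letting $i\to\infty$ gives $\rho\leq(1-\frac1m)\rho$, which is absurd. Hence $RG(G)\leq RG(G,(H_i))\leq 0$. This proves Theorem \ref{main}. It also proves Theorem \ref{discrete}, since $r(G,H)\geq0$ for all $H$ when $G$ is infinite. $\square$

\subsection{Proof of Theorem \ref{step}}

Put $d=d(G)$ and choose generators $g_1,\ldots,g_d$, with indices read modulo $d$. Let $T$ consist of the elements other than $1$ which are products of at most $m$ of the $g_i^{\pm1}$. Let $H$ be a normal subgroup of index $n$ which misses $T$, and let $X$ be its Schreier graph. As $H$ is normal, the value of a closed path at any vertex lies in $H$. So every cycle of length at most $m$ has value $1$.

As long as the graph has a cycle of length at most $m$, delete one edge of such a cycle. A path which crossed that edge can go round the rest of the cycle instead, keeping its endpoints and its value. We end with a connected graph $Y$ which has no cycle of length at most $m$ and satisfies $L(Y)=L(X)$. If $k$ edges were deleted, then (\ref{euler}) gives
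\begin{equation} \label{rank}
d(H)-1\leq nd-k-n.
\end{equation}

For each vertex $v$ and each index $i$, let $P(v,i)$ be the path in $X$ which starts at $v$ and spells out $w$, using edges of index $i$ for $x$ and edges of index $i+1$ for $y$. It is closed because $w(g_i,g_{i+1})=1$. It does not backtrack, because $w$ is reduced and $i\not\equiv i+1 \pmod d$. Hence it contains a cycle of length at most $m$. So each of the $nd$ paths $P(v,i)$ uses a deleted edge.

On the other hand, a given edge lies on at most $m$ of these paths. Indeed, suppose it is the $j$-th edge of $P(v,i)$, where $1\leq j\leq m$. The $j$-th letter of $w$ then determines both $i$ and the direction of crossing, and we recover $v$ by tracing the path backwards.

It follows that $km\geq nd$, and (\ref{rank}) yields
\[ r(G,H)\leq d-1-\frac dm\leq\Bigl(1-\frac1m\Bigr)(d-1). \qquad\square \]

The proofs of Theorems \ref{main} and \ref{discrete} are now complete.

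\subsection{Proof of Theorem \ref{free}}

We need to handle words which vanish only on a pair of cosets.

\begin{prop} \label{coset}
Let $G$ be a finitely generated profinite group, let $N$ be an open normal subgroup and let $a,b\in G$. Suppose that a reduced word $w(x,y)$ of length $m\geq1$ is identically $1$ on $aN\times bN$. If the closed subgroup $B$ generated by $a$ and $b$ is not open, then $RG(G)=0$.
\end{prop}

Theorem \ref{free} follows by a Baire category argument like that of Levai and Pyber, recorded in \cite[Proposition 5]{N}. If $RG(G)>0$ then $G$ is infinite, so it has an open subgroup $K$ with $|G:K|\,RG(G)>1$. Every open subgroup of $K$ then needs more than two generators. By Proposition \ref{coset}, for each nontrivial word $w$ the closed set $\{(a,b)\in K\times K \mid w(a,b)=1\}$ has empty interior. These countably many sets cannot cover $K\times K$, and a pair outside all of them freely generates a free group.

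\textbf{Proof of Proposition \ref{coset}:}
We repeat the proof of Theorem \ref{step} with open subgroups containing $B$. These need not be normal, so short cycles may have nontrivial values. We make up for this by adding at most two loops at each vertex.

Take a chain $(H_i)$ in $G$ with $H_1\leq N$ and put $U_i=BH_i$. Then $\bigcap_i U_i=B$, and so $|G:U_i|\to\infty$. Let $\rho=\lim_i r(G,U_i)$. Since $0\leq RG(G)\leq\rho$, it suffices to show that $\rho=0$.

Fix $i$ and write $U=U_i$. This group is generated by $a$, $b$ and $d(U)$ elements $h_1,h_2,\ldots$ of $H_i$, to which we append $1$ if their number is odd. So $U$ is generated by the entries of $q$ pairs
\[ (a,b),\ (ah_1,bh_2),\ (ah_3,bh_4),\ \ldots, \qquad \text{where } 2q\leq d(U)+3, \]
and $w$ takes the value $1$ on each pair. Let $T$ be the finite set of products of at most $m$ of these generators and their inverses. For $j\geq i$ put
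\[ D_j=\{g\in U \mid gtg^{-1}\in U_j\setminus B \text{ for some } t\in T\}. \]
These open sets decrease and have empty intersection. Hence $\mu(D_j)\to0$, where $\mu$ is the Haar probability measure of $U$.

Let $X$ be the Schreier graph of $U_j$ in $U$ for our $2q$ generators, and put $n=|U:U_j|$. Call a vertex \emph{bad} if, as a coset, it is contained in $D_j$, and \emph{good} otherwise. At most $n\mu(D_j)$ vertices are bad. For each good vertex $v$ choose $g\in v\setminus D_j$ and attach two new loops at $v$, labelled $g^{-1}ag$ and $g^{-1}bg$. These elements fix the coset $v=U_jg$, so for the enlarged graph $X'$ the group $L(X')$ is still a dense subgroup of $U_j$.

Suppose that a cycle of length at most $m$ consists of edges of $X$ and passes through a good vertex $v$, with chosen representative $g$. Read from $v$, it has a value $t\in T$ with $gtg^{-1}\in U_j$. Since $g\notin D_j$ we have $t\in g^{-1}Bg$. Thus $t$ is a limit of values of paths $C$ made of the new loops at $v$. Write the cycle as $fQ$, where $f$ is its first edge. The paths $CQ^{-1}$ avoid $f$ and have the same endpoints as $f$, and their values approach the value of $f$. So deleting $f$ leaves the graph connected and does not change the closure of its group of values. Repeat this until no such cycle remains. If $k$ edges were deleted, then (\ref{euler}) gives
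\[ d(U_j)-1\leq (2qn+2n-k)-n. \]

Each vertex and each of the $q$ pairs determine a closed path in $X$ which spells out $w$ and does not backtrack. Each of these $qn$ paths contains a cycle of length at most $m$, and so uses a deleted edge or visits a bad vertex. Tracing backwards as before, we see that an edge lies on at most $m$ of the paths and a vertex on at most $mq$ of them. Therefore $qn\leq mk+mqn\mu(D_j)$, and
\[ r(U,U_j)\leq\Bigl(1-\frac1{2m}\Bigr)2q+1+q\mu(D_j). \]
Let $j\to\infty$, use $2q\leq d(U)+3$ and divide by $|G:U|$. We obtain
\[ \rho\leq\Bigl(1-\frac1{2m}\Bigr)r(G,U_i)+\frac5{|G:U_i|}. \]
Finally, letting $i\to\infty$ gives $\rho\leq(1-\frac1{2m})\rho$, so $\rho=0$. $\square$

\end{document}
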